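\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Polar bodies and the Legendre ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
{We ask how small the polar of a convex body $K\subset\R^n$ can be if the volume of the Legendre ellipsoid of $K$ is given. Among origin-symmetric bodies, the minimizers are precisely the cross-polytopes. If $K$ is arbitrary and the polar of its difference body is taken, they are precisely the centred simplices. Both results combine the recently proved symmetric Mahler inequality with a new sharp inequality for the entropy and the covariance of a probability density, which we obtain by averaging metric projections. The latter inequality alone shows that the cross-polytopes minimize $L_K^{2n}V(K)V(K^\circ)$ among all centred convex bodies, where $L_K$ is the isotropic constant.}\\[2mm]
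{\em Keywords:} polar body, Legendre ellipsoid, isotropic constant, volume product, metric projection, entropy\\[1mm]
2020 Mathematics Subject Classification: 52A40, 52A20
\end{abstract}

\section{Introduction}\label{sec1}

Lower bounds for the volume of a polar body go back to Mahler. Let $K\subset\R^n$ be a convex body with the origin $o$ in its interior, let $K^\circ$ be its polar, and let $V$ denote the volume. Mahler conjectured that
\begin{equation}\label{1.1}
V(K)V(K^\circ)\ge \frac{4^n}{n!}\quad\mbox{if }K=-K,
\end{equation}
and that without symmetry the lower bound is $(n+1)^{n+1}/(n!)^2$. For all dimensions, these inequalities have been proved in the recent preprints \cite{OA1} and \cite{OA2}, respectively. From (\ref{1.1}), Lian and Xue \cite{LX26} have deduced a conjecture of Makai: the difference body $DK:=K-K$ of any convex body satisfies
\begin{equation}\label{1.2}
V(K)V((DK)^\circ)\ge\frac{n+1}{n!}.
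\end{equation}

In a second group of problems, the size of $K$ is measured by an ellipsoid $EK$ which is attached to $K$ in a linearly covariant way. One then asks for the sharp bounds in
\begin{equation}\label{1.3}
a_n\le \frac{V(EK)}{V(K)}\le b_n\qquad\mbox{and}\qquad V(EK)V(K^\circ)\ge c_n.
\end{equation}
For the John ellipsoid (with centre $o$), the first problem was solved by Ball \cite{Bal91} and the second by Barthe \cite{Bar98}. The nontrivial bounds are attained by simplices and, in the symmetric case, by parallelotopes. Lutwak, Yang and Zhang introduced an ellipsoid $\Gamma_{-2}K$ and solved both problems for it, in \cite{LYZ00} and \cite{LYZ10}.

The oldest ellipsoid of this kind comes from mechanics. If $B^n$ is the unit ball and $\kappa_n$ its volume, then the {\em Legendre ellipsoid} of $K$ is
\begin{equation}\label{1.4}
\Gamma_2K:=M(K)^{1/2}B^n,\quad\mbox{where}\quad M(K):=\frac{n+2}{V(K)}\int_K xx^{\top}\,\D x.
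\end{equation}
Thus $V(\Gamma_2K)=\kappa_n\sqrt{\det M(K)}$. If $K$ is centred, that is, has its centroid at $o$, then
$$ V(\Gamma_2K)=\kappa_n(n+2)^{n/2}L_K^n\,V(K),$$
where $L_K$ is the isotropic constant. It is classical that $V(\Gamma_2K)\ge V(K)$, with equality only for centred ellipsoids (see \cite{MP89}). The opposite bound for centred bodies is the strong form of the slicing problem, and according to \cite{OA3} it is attained by simplices.

This leaves the second problem in (\ref{1.3}), namely to find the minimum of
\begin{equation}\label{1.5}
V(\Gamma_2K)V(K^\circ)\qquad\mbox{or of}\qquad V(\Gamma_2K)V((DK)^\circ).
\end{equation}
Giannopoulos, Paouris and Vritsiou \cite{GPV14} estimated the volume product from below in terms of $L_K$, as the first step in their proof of the Bourgain--Milman inequality. For (\ref{1.5}), their estimate amounts to a lower bound $(c/n)^n$ with an absolute constant $c>0$. The best bounds known to us follow by inserting $V(\Gamma_2K)\ge V(K)$ into (\ref{1.1}) and (\ref{1.2}), but the equality cases of the inequalities so combined are incompatible. Below we determine the minimum of the first product for symmetric bodies and of the second for all bodies, together with all minimizers. The minima exceed the bounds just mentioned by factors whose $n$th roots tend to $\sqrt{\pi/e}$ and $\sqrt{2\pi/e}$, respectively.

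Other relations between isotropic constants and volume products were found by Klartag \cite{Kla18}. Products of moments of inertia of $K$ and $K^\circ$ are studied in \cite{Ine26}, where parallelograms appear as minimizers in the plane.

\section{An analogue for probability densities}\label{sec2}

We shall approach (\ref{1.5}) through an inequality in which $K$ is replaced by a probability density, and $K^\circ$ by a convex body containing the gradients of its potential. Throughout, $n\ge 2$, and $\R^n$ carries the scalar product $\langle\cdot\,,\cdot\rangle$ and the norm $|\cdot|$. The unit matrix is $I$, and symmetric matrices are ordered as quadratic forms. For a convex body $L$ with $o\in{\rm int}\,L$, we write $h_L$ for the support function and $\|\cdot\|_L$ for the gauge function, so that $h_L=\|\cdot\|_{L^\circ}$. By a {\em cross-polytope} we mean the convex hull of $\pm b_1,\dots,\pm b_n$, where $b_1,\dots,b_n$ is a basis of $\R^n$. Standard facts about convex bodies are taken from \cite{Sch14}.

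Let $L$ be a convex body with $o\in{\rm int}\,L$. We denote by $\cD(L)$ the set of all probability densities $f=e^{-U}$ on $\R^n$ for which $U:\R^n\to\R$ satisfies $\liminf_{|x|\to\infty}U(x)/|x|>0$ and
\begin{equation}\label{2.1}
U(x+y)\le U(x)+h_L(y)\quad\mbox{for all }x,y\in\R^n.
\end{equation}
By (\ref{2.1}), the function $U$ is Lipschitz, and $\nabla U(x)\in L$ wherever the gradient exists. Convexity of $U$ is not required. Since $f$ decays exponentially, it has a covariance matrix $\Cov(f)$ and a finite entropy
$$ H(f):=-\int_{\R^n}f\log f\,\D x.$$

The example to keep in mind is the Laplace density $f(x)=2^{-n}e^{-|x_1|-\dots-|x_n|}$. It belongs to $\cD([-1,1]^n)$ and has $\Cov(f)=2I$ and $e^{H(f)}=(2e)^n$.

\begin{theorem}\label{T2.1}
Let $L\subset\R^n$ be a convex body with $o\in{\rm int}\,L$, and let $f\in\cD(L)$. Then
\begin{equation}\label{2.2}
V(L)\det\Cov(f)\ge \Big(\frac{2}{e}\Big)^n e^{H(f)}.
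\end{equation}
Equality holds if and only if $L$ is a parallelotope with centre $o$ and $f$ is a translate of a multiple of $e^{-h_L}$.
\end{theorem}

The proof, given in Section \ref{sec3}, uses only classical tools. In Section \ref{sec4} we apply the theorem to two densities built from a convex body $K$. One is proportional to $e^{-\|x\|_K}$, and the other arises from the exponential distribution on the cone over $K$. Inequality (\ref{1.1}) enters only there.

\section{Proof of Theorem \ref{T2.1}}\label{sec3}

We estimate $V(L)$ from below by the Jacobian of a monotone map from $\R^n$ into $L$, as is familiar from transport proofs such as the one in \cite{Bar98}. Our map is an average of the metric projections onto the dilates of $L$. To our knowledge, superpositions of metric projections (onto cones, and applied to Gaussian vectors) are also used for lower volume estimates in \cite{OA2}. The integration by parts in (\ref{3.7}) is in the spirit of Stein's identity \cite{Ste81}.

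Let $p:\R^n\to L$ be the metric projection onto $L$. It is $1$-Lipschitz, and it is the gradient of the convex function
$$ \varphi(x):=\max_{y\in L}\Big(\langle x,y\rangle-\frac12|y|^2\Big)=\frac12|x|^2-\frac12|x-p(x)|^2.$$
Hence the derivative $P(x)$ of $p$ exists almost everywhere and is a symmetric matrix with $0\le P(x)\le I$. At the remaining points we put $P(x):=I$. For $t>0$, let
$$ p_t(x):=t\,p(x/t),\qquad P_t(x):=P(x/t),\qquad d_t(x):=\frac12|x-p_t(x)|^2.$$
Then $p_t$ is the metric projection onto $tL$, its derivative is $P_t$ almost everywhere, and $\nabla d_t(x)=x-p_t(x)$. This vector lies in the normal cone of $tL$ at $p_t(x)$. Differentiating $d_t(x)=t^2d_1(x/t)$, we therefore find
$$ \frac{\partial}{\partial t}d_t(x)=-\frac1t\langle x-p_t(x),p_t(x)\rangle=-h_L(x-p_t(x)).$$
Since $d_t(x)\to|x|^2/2$ as $t\to0$ and $d_t(x)=0$ for $t\ge\|x\|_L$, this gives
\begin{equation}\label{3.1}
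\int_0^\infty h_L(x-p_t(x))\,\D t=\frac12|x|^2.
\end{equation}

We define
$$ F(x):=\int_0^\infty e^{-t}p_t(x)\,\D t$$
and the symmetric matrices
$$ A(x):=\int_0^\infty e^{-t}P_t(x)\,\D t,\qquad \Lambda(x):=\int_0^\infty (I-P_t(x))\,\D t.$$
As $P_t(x)=I$ for $t>\|x\|_L$, we have $0\le\Lambda(x)\le\|x\|_LI$ and $0<A(x)\le I$. Moreover, $\Lambda$ is positively homogeneous of degree one.

The point $F(x)$ is the mean of the points $p(x/t)\in L$ with respect to the probability measure $te^{-t}\,\D t$, hence $F(x)\in L$. The map $F$ is Lipschitz and monotone, and by Fubini's theorem its weak derivative is $A$. It is injective on the set, of full measure, where it is differentiable with derivative $A$. Indeed, let $x$ be in this set and $F(x+y)=F(x)$. The nondecreasing function $s\mapsto\langle F(x+sy),y\rangle$ is then constant on $[0,1]$, so that $\langle A(x)y,y\rangle=0$ and $y=o$. The area formula now yields
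\begin{equation}\label{3.2}
\int_{\R^n}\det A(x)\,\D x\le V(L).
\end{equation}

The weight $e^{-t}$ was chosen because of the following matrix form of the bathtub principle. For a symmetric matrix $S$, we denote by $\pi(S)$ the orthogonal projection onto the sum of the eigenspaces of $S$ with eigenvalues less than $1$.

\begin{lemma}\label{L3.1}
For every $x\in\R^n$,
\begin{equation}\label{3.3}
\det A(x)\ge e^{-\tr\Lambda(x)}.
\end{equation}
If equality holds, then $P_t(x)=\pi(\Lambda(x)/t)$ for almost all $t>0$.
\end{lemma}

\begin{proof}
We omit the argument $x$. Let $e_1,\dots,e_n$ be an orthonormal basis of eigenvectors of $A$, and put
$$ \theta_i(t):=\langle P_te_i,e_i\rangle\in[0,1],\qquad \lambda_i:=\langle\Lambda e_i,e_i\rangle=\int_0^\infty(1-\theta_i(t))\,\D t.$$
Let $\chi_i$ be the characteristic function of $(\lambda_i,\infty)$. Since $\theta_i-\chi_i$ has integral zero, we get
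$$ \langle Ae_i,e_i\rangle-e^{-\lambda_i}=\int_0^\infty\big(e^{-t}-e^{-\lambda_i}\big)\big(\theta_i(t)-\chi_i(t)\big)\,\D t.$$
Both factors of the integrand are nonnegative for $t<\lambda_i$ and nonpositive for $t>\lambda_i$. Thus $\langle Ae_i,e_i\rangle\ge e^{-\lambda_i}$, and multiplication over $i$ gives (\ref{3.3}).

In the case of equality, $\theta_i=\chi_i$ almost everywhere for each $i$. Because $0\le P_t\le I$, it follows that $P_te_i=\chi_i(t)e_i$ for almost all $t$. Then $\Lambda e_i=\lambda_ie_i$, and the last assertion follows.
\end{proof}

The next lemma is needed only for the equality case of the theorem.

\begin{lemma}\label{L3.2}
Suppose that, for almost all $x$, we have $\tr\Lambda(x)=h_L(x)$ and equality in $(\ref{3.3})$. Then $L$ is a cube with centre $o$ and edge length $2$.
\end{lemma}

\begin{proof}
The matrix field $\Lambda$ is the weak Hessian of the function $q:=\int_0^\infty d_t\,\D t$. By assumption, $\Delta q=h_L$ in the sense of distributions. Since $h_L$ is Lipschitz, $q$ is of class $C^2$, by Weyl's lemma and \cite[Lemma 4.2]{GT01}. Its Hessian $Q$ is continuous, positive semidefinite and positively homogeneous of degree one. It agrees with $\Lambda$ almost everywhere and satisfies $\tr Q=h_L$. By Lemma \ref{L3.1} and Fubini's theorem, there is $t>0$ with $P(x/t)=\pi(Q(x/t))$ for almost all $x$. Hence $P=\pi(Q)$ almost everywhere.

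Let $O$ be the open set of all $x$ for which $1$ is not an eigenvalue of $Q(x)$. On $O$, the field $\pi(Q)$ is continuous, so that there $\varphi$ is of class $C^2$ with Hessian $\pi(Q)$. The rank of this projection is locally constant, and it is equal both to $\Delta\varphi$ and to $\sum_{i,j}(\partial_i\partial_j\varphi)^2$. Consequently, the functions $\partial_i\partial_j\varphi$ are harmonic on $O$, and
$$ 0=\Delta\sum_{i,j}(\partial_i\partial_j\varphi)^2=2\sum_{i,j}|\nabla\partial_i\partial_j\varphi|^2.$$
We have shown:
\begin{equation}\label{3.4}
\mbox{on $O$, the map $p$ has the locally constant derivative $\pi(Q)$.}
\end{equation}

Next we determine $Q$ on a dense set. In a given nonempty open set, choose a point at which the number $m$ of distinct eigenvalues of $Q$ is maximal. On a small open ball $W$ around this point, the distinct eigenvalues $\lambda_1>\dots>\lambda_m\ge0$ are continuous functions, and there are constants $t_j$ with $\lambda_j>t_j>\lambda_{j+1}$ for $j<m$. Let $E_1,\dots,E_m$ be the orthogonal projections onto the eigenspaces. By (\ref{3.4}), applied on the balls $t_j^{-1}W\subset O$, they are constant on $W$.

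For $x\in W$, we have $sx\in O$ for all but finitely many $s>0$. Integrating (\ref{3.4}) along this ray, starting from $p(o)=o$, we obtain
\begin{equation}\label{3.5}
p(sx)=\sum_{j=1}^m\min\{s,1/\lambda_j(x)\}\,E_jx\quad\mbox{for }s>0,
\end{equation}
with $1/0:=\infty$. Since $p$ is bounded, $\lambda_m(x)>0$ whenever $E_mx\ne o$. After replacing $W$ by a smaller ball, possibly with another centre, we may thus assume that $\lambda_m\ge\varepsilon>0$ on $W$. For $s>1/\varepsilon$, the derivative of $p$ vanishes on $sW$. Therefore
$$ v:=p(sx)=\sum_{j=1}^m E_jx/\lambda_j(x)$$
depends neither on $x\in W$ nor on $s>1/\varepsilon$. This means that $E_jx=\lambda_j(x)E_jv$ for all $x$ in an open set. Hence each $E_j$ has rank one, and $m=n$. We write $E_jv=a_je_j$ with $a_j>0$ and an orthonormal basis $e_1,\dots,e_n$; then $\lambda_j(x)=\langle x,e_j\rangle/a_j$.

The vector $sx-v$ is in the normal cone of $L$ at $v$, and $s\to\infty$ gives $h_L(x)=\langle x,v\rangle$. On $W$, the equation $\tr Q=h_L$ now reads
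$$ \sum_{j=1}^n\frac{\langle x,e_j\rangle}{a_j}=\sum_{j=1}^n a_j\langle x,e_j\rangle,$$
so that all $a_j$ are equal to $1$. By (\ref{3.5}), we have $sx\in L$ if and only if $s\lambda_1(x)\le1$. Thus $\|x\|_L=\lambda_1(x)=\langle x,e_1\rangle$ on $W$.

The union of the balls $W$ obtained in this way is dense. By continuity, for every $x\in\R^n$ the largest eigenvalue of $Q(x)$ is $\|x\|_L$, and $\tr Q(x)^2=|x|^2$. In particular, $\|x\|_L\le|x|$ and $h_L(x)=\tr Q(x)\le\sqrt n\,|x|$, that is,
$$ B^n\subseteq L\subseteq\sqrt n\,B^n.$$
Let $\cN$ be the compact set of unit vectors $u$ with $h_L(u)=1$. Each of the vectors $e_1$ found above is in $\cN$, because the convex function $\|\cdot\|_L$ agrees with $\langle\cdot\,,e_1\rangle$ on an open set and hence majorizes it. It follows that $\|x\|_L=\max_{u\in\cN}\langle x,u\rangle$, first on a dense set and then everywhere.

Let $u\in\cN$, and consider the open convex set of all points $x=su+w$ with $s>1$, $w\perp u$ and $|w|<1$. The largest eigenvalue of $Q(x)$ is at least $s$, and the sum of the squares of the others is at most $|x|^2-s^2<1$. By (\ref{3.4}), the map $p$ is affine on this set, and its derivative is an orthogonal projection of rank $n-1$. Since $p(su)=u$ for $s>1$, we conclude that $p(su+w)=u+w$. Thus $u+w\in L$ for all $w\perp u$ with $|w|\le1$.

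Any other $u'\in\cN$ has the form $u'=u\cos\alpha+w\sin\alpha$ with a unit vector $w\perp u$ and $0<\alpha\le\pi$. From $\langle u+w,u'\rangle\le1$ we get $\alpha\ge\pi/2$. Hence distinct vectors of $\cN$ have nonpositive scalar products. In particular, $\cN$ is finite and $L$ is a polytope.

Suppose that $y\in L$ and that $u_1,\dots,u_n\in\cN$ are linearly independent, with $\langle y,u_i\rangle=1$ for all $i$. Then
$$ n=\langle y,u_1+\dots+u_n\rangle\le\sqrt n\,|u_1+\dots+u_n|\le n,$$
which forces $u_1,\dots,u_n$ to be orthonormal. We fix such vectors, belonging to a vertex $y$. Let $y'$ be the last point of $L$ on the ray $y-su_1$, $s\ge0$. There is $u'\in\cN$ with $\langle y',u'\rangle=1$ and $\langle u',u_1\rangle<0$. The preceding argument, applied to $y'$ and $u',u_2,\dots,u_n$, shows that $u'=-u_1$. In the same way, $-u_i\in\cN$ for all $i$. No unit vector has nonpositive scalar products with all of $\pm u_1,\dots,\pm u_n$. Hence $\cN$ consists of these $2n$ vectors, and the lemma is proved.
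\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
Let $T$ be an invertible matrix and $z\in\R^n$. If $f$ is replaced by its image under $x\mapsto Tx+z$ and $L$ by $T^{-\top}L$, then (\ref{2.1}) is preserved, and both sides of (\ref{2.2}) are multiplied by $|\det T|$. The stated equality condition is preserved as well. We may therefore assume that $f$ has mean $o$ and covariance matrix $2I$. The assertion then becomes $\log V(L)\ge H(f)-n$.

By (\ref{3.2}), Jensen's inequality and Lemma \ref{L3.1},
\begin{eqnarray}
\log V(L)&\ge&\log\int_{\R^n}\frac{\det A}{f}\,f\,\D x\;\ge\;\int_{\R^n}f\log\frac{\det A}{f}\,\D x\nonumber\\
&\ge& H(f)-\int_{\R^n}f\tr\Lambda\,\D x.\label{3.6}
\end{eqnarray}
For fixed $t$, the function $\tr(I-P_t)$ is the divergence of the Lipschitz field $x-p_t(x)$. We may integrate by parts, since $f$ and $\nabla f=-f\nabla U$ decay exponentially. As $\nabla U\in L$ almost everywhere, we obtain
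\begin{eqnarray}
\int_{\R^n}f\tr(I-P_t)\,\D x&=&\int_{\R^n}\langle\nabla U(x),x-p_t(x)\rangle f(x)\,\D x\nonumber\\
&\le&\int_{\R^n}h_L(x-p_t(x))f(x)\,\D x.\label{3.7}
\end{eqnarray}
Integration over $t$, together with (\ref{3.1}), gives
$$ \int_{\R^n}f\tr\Lambda\,\D x\le\frac12\int_{\R^n}|x|^2f(x)\,\D x=n.$$
In view of (\ref{3.6}), this proves (\ref{2.2}).

Assume that equality holds. Then for almost all $t$ the last two integrands in (\ref{3.7}) agree almost everywhere. Letting $t\to0$ through a sequence of such values, we get $\langle\nabla U(x),x\rangle=h_L(x)$ for almost all $x$. If $h_L$ is differentiable at $x$, then $\nabla h_L(x)$ is the only point $y\in L$ with $\langle y,x\rangle=h_L(x)$. Hence $\nabla U=\nabla h_L$ almost everywhere, and $f$ is a multiple of $e^{-h_L}$.

Equality in (\ref{3.6}) implies that, almost everywhere, $\det A/f$ is constant and (\ref{3.3}) is an equality. Thus $\tr\Lambda-h_L$ is almost everywhere equal to a constant, which is zero by homogeneity. By Lemma \ref{L3.2}, $L$ is a cube with centre $o$. Conversely, equality holds for the example in Section \ref{sec2}, and hence for its affine images.
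\end{proof}

\section{The minimum problem for the Legendre ellipsoid}\label{sec4}

Let $K$ be a convex body with $o\in{\rm int}\,K$. If $\psi$ is continuous and positively homogeneous of degree $k\in\{0,1,2\}$, then polar coordinates give
$$ \int_{\R^n}\psi(x)e^{-\|x\|_K}\,\D x=(n+k)!\int_K\psi(x)\,\D x.$$
Therefore $f_K(x):=e^{-\|x\|_K}/(n!V(K))$ is a probability density, with
\begin{equation}\label{4.1}
e^{H(f_K)}=e^n n!\,V(K),\qquad \Cov(f_K)\le\int_{\R^n}xx^\top f_K(x)\,\D x=(n+1)M(K).
\end{equation}
It belongs to $\cD(K^\circ)$, since $\|\cdot\|_K=h_{K^\circ}$ is subadditive. This leads to a first geometric inequality, which needs neither symmetry nor (\ref{1.1}).

\begin{theorem}\label{T4.1}
If $K\subset\R^n$ is a convex body with $o\in{\rm int}\,K$, then
\begin{equation}\label{4.2}
V(\Gamma_2K)^2\,V(K^\circ)\ge\kappa_n^2\,\frac{2^n n!}{(n+1)^n}\,V(K),
\end{equation}
with equality if and only if $K$ is a cross-polytope.
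\end{theorem}

\begin{proof}
By Theorem \ref{T2.1} and (\ref{4.1}), we have $V(K^\circ)(n+1)^n\det M(K)\ge 2^nn!\,V(K)$, which is (\ref{4.2}). Equality requires that $K^\circ$ be a parallelotope with centre $o$. Conversely, in this case $f_K$ has mean $o$, and both estimates are equalities.
\end{proof}

For centred bodies, Theorem \ref{T4.1} says that $L_K^{2n}V(K)V(K^\circ)$ is minimal precisely for the cross-polytopes, although non-symmetric bodies are admitted.

The next two theorems answer the question raised in Section \ref{sec1}. Their proofs rely on inequality (\ref{1.1}) from \cite{OA1}, in dimensions $n$ and $n+1$, respectively, but not on the description of its equality cases.

\begin{theorem}\label{T4.2}
If $K\subset\R^n$ is a convex body with $K=-K$, then
$$ V(\Gamma_2K)V(K^\circ)\ge\kappa_n\Big(\frac{8}{n+1}\Big)^{n/2},$$
with equality if and only if $K$ is a cross-polytope.
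\end{theorem}

\begin{theorem}\label{T4.3}
If $K\subset\R^n$ is any convex body, then
$$ V(\Gamma_2K)V((DK)^\circ)\ge\kappa_n(n+1)^{-(n-1)/2},$$
with equality if and only if $K$ is a simplex with centroid $o$.
\end{theorem}

For $n\ge3$, the parallelotopes, which are minimizers in (\ref{1.1}) and for the John ellipsoid, are thus not minimizers for the Legendre ellipsoid. Theorem \ref{T4.3} strengthens Makai's inequality (\ref{1.2}). In fact, the result of \cite{OA3} states that $V(\Gamma_2K)\le\kappa_n n!(n+1)^{-(n+1)/2}V(K)$ for centred $K$, and inserting this into Theorem \ref{T4.3} gives (\ref{1.2}).

We derive both theorems from a lemma in which the entropy no longer appears. Inequality (\ref{4.4}) in its proof is a known consequence of the sharp $L^1$ logarithmic Sobolev inequality. We include the short argument, which follows the use of the Pr\'ekopa--Leindler inequality in \cite{BL00} and \cite{Gen03}.

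\begin{lemma}\label{L4.1}
If $L\subset\R^n$ is a convex body with $L=-L$ and if $f\in\cD(L)$, then
\begin{equation}\label{4.3}
V(L)^2\det\Cov(f)\ge 8^n.
\end{equation}
Equality holds in the same cases as in Theorem \ref{T2.1}.
\end{lemma}

\begin{proof}
Let $0<\lambda<1$ and $w(z):=f(z/(1-\lambda))^{1-\lambda}$. By (\ref{2.1}),
$$ w((1-\lambda)x+\lambda y)\ge f(x)^{1-\lambda}\big(e^{-h_L(y)}\big)^\lambda\quad\mbox{for }x,y\in\R^n.$$
The Pr\'ekopa--Leindler inequality (see \cite[Sect.~7.1]{Sch14}) yields
$$ (1-\lambda)^n\int_{\R^n}f^{1-\lambda}\,\D x=\int_{\R^n}w\,\D z\ge\big(n!\,V(L^\circ)\big)^\lambda.$$
Both sides are equal to $1$ at $\lambda=0$. They are differentiable there, by the exponential decay of $f$, and comparing the derivatives we get
\begin{equation}\label{4.4}
H(f)-n\ge\log\big(n!\,V(L^\circ)\big).
\end{equation}
Now (\ref{2.2}), (\ref{4.4}) and (\ref{1.1}) give
$$ V(L)^2\det\Cov(f)\ge 2^nn!\,V(L)V(L^\circ)\ge8^n.$$
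Equality implies equality in (\ref{2.2}). Conversely, the example in Section \ref{sec2} gives equality in (\ref{4.3}), and the left side of (\ref{4.3}) is invariant under the transformations used in the proof of Theorem \ref{T2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.2}]
Since $K=-K$, we have $\Cov(f_K)=(n+1)M(K)$. Lemma \ref{L4.1}, with $L=K^\circ$ and $f=f_K$, gives $V(K^\circ)^2(n+1)^n\det M(K)\ge8^n$, with equality precisely if $K^\circ$ is a parallelotope.
\end{proof}

For the last proof we pass to $\R^{n+1}$. The symmetric body $\widehat K$ below goes back to Rogers and Shephard \cite{RS58} and is the one used in \cite{LX26} for (\ref{1.2}). The connection between exponential distributions on cones and isotropic constants is exploited in \cite{Kla18}.

\begin{proof}[Proof of Theorem \ref{T4.3}]
If $c$ is the centroid of $K$, then $M(K)=M(K-c)+(n+2)cc^\top$. Hence $\det M(K)\ge\det M(K-c)$, with equality only for $c=o$. As $DK$ is invariant under translations of $K$, we may assume that $c=o$. In $\R^{n+1}=\R^n\times\R$, let
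$$ K_1:=K\times\{1\},\qquad \widehat K:={\rm conv}(K_1\cup-K_1),\qquad L:=\widehat K^\circ.$$
A point $(\xi,\tau)$ is in $L$ if and only if $h_K(-\xi)-1\le\tau\le1-h_K(\xi)$. Since $h_K(\xi)+h_K(-\xi)=h_{DK}(\xi)$, the $(n+1)$-dimensional volume of $L$ is
\begin{equation}\label{4.5}
V(L)=\int_{\R^n}\max\{2-h_{DK}(\xi),0\}\,\D\xi=\frac{2^{n+1}}{n+1}\,V((DK)^\circ).
\end{equation}

Let $C:=\{ty:y\in K_1,\,t\ge0\}$, and let $\ell$ be the last coordinate on $\R^{n+1}$. We define a probability density $g$ by $g:=e^{-\ell}/(n!V(K))$ on $C$ and $g:=0$ elsewhere. It is the density of $R\cdot(X,1)$, where $X$ is uniformly distributed in $K$, and $R$ is independent of $X$ with density $r^ne^{-r}/n!$ on $(0,\infty)$. The variable $R$ has variance $n+1$ and second moment $(n+1)(n+2)$, and $X$ has mean $o$. Thus
$$ \Cov(g)=(n+1)\begin{pmatrix}M(K)&0\\0&1\end{pmatrix}.$$
The difference of two independent vectors with density $g$ has the density
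$$ f(z):=\int_{\R^{n+1}}g(z+w)g(w)\,\D w,$$
and $\Cov(f)=2\Cov(g)$, so that
\begin{equation}\label{4.6}
\det\Cov(f)=2^{n+1}(n+1)^{n+1}\det M(K).
\end{equation}

We verify that $f\in\cD(L)$. The function $f$ is even, and it is positive because the cone $C$ has interior points. It decays exponentially, since $\ell(w)\ge\delta|w|$ on $C$ for some $\delta>0$. Let $a\in C$. From $C+a\subseteq C$ we get $g(w+a)\ge e^{-\ell(a)}g(w)$ for all $w$, hence $f(z+a)\ge e^{-\ell(a)}f(z)$ for all $z$. Since $f$ is even, also $f(z-a)\ge e^{-\ell(a)}f(z)$. By the definition of $\widehat K$, every $y\in\R^{n+1}$ can be written as $y=a-a'$ with $a,a'\in C$ and $\ell(a)+\ell(a')=\|y\|_{\widehat K}=h_L(y)$. It follows that $f(z+y)\ge e^{-h_L(y)}f(z)$, which is (\ref{2.1}).

Lemma \ref{L4.1} in dimension $n+1$, with (\ref{4.5}) and (\ref{4.6}), now gives
$$ V((DK)^\circ)^2\det M(K)\ge(n+1)^{1-n},$$
and this is the asserted inequality.

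If equality holds, then $L$ is a parallelotope, so that $\widehat K$ has $2(n+1)$ extreme points. Since $K_1$ and $-K_1$ are disjoint faces of $\widehat K$, the body $K$ has at most $n+1$ extreme points and is a simplex. Conversely, let $K$ be a simplex. The linear map taking the vertices of $K_1$ to the standard basis of $\R^{n+1}$ transforms $\widehat K$ into the standard cross-polytope and $g$ into a product of standard exponential densities. Hence it transforms $f$ into the Laplace density, and equality holds in Lemma \ref{L4.1}.
\end{proof}

We have not determined the minimum of $V(\Gamma_2K)V(K^\circ)$ over all, not necessarily symmetric, convex bodies with $o$ in the interior. A centred simplex gives the value $\kappa_n(n+1)^{(n+1)/2}/n!$. Theorem \ref{T4.1} and the inequality of \cite{OA2} yield the lower bound $\kappa_n(2^n(n+1)/n!)^{1/2}$, which is at least $(2/e)^{n/2}$ times this value. Whether the simplices are the minimizers is left open.

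\end{document}
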